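\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{construct}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\PS}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Symplectic Sums and Type II Degenerations of K3 and Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a closed symplectic four-manifold with torsion first Chern class and $b_1=0$ is a nontrivial symplectic sum along a surface of positive genus, then it is symplectomorphic to a K\"ahler K3 or Enriques surface. Usher had determined these sums up to diffeomorphism. The proof realises every choice of gluing by a Type II degeneration with two components. We also determine which K\"ahler forms arise in this way, and we recover the 1-dimensional Baily--Borel boundary components of the moduli space of polarized K3 surfaces from sum decompositions.
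\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}

Call a symplectic form \emph{K\"ahler} if it is compatible with some integrable complex structure. It is a well-known open question, raised by Donaldson, whether every symplectic form on the K3 manifold is K\"ahler; see \cite{Don06,Sal13}. The same may be asked of any closed symplectic four-manifold with torsion first Chern class and $b_1=0$.

The standard source of non-K\"ahler examples is the symplectic sum of Gompf \cite{Gom95} and McCarthy and Wolfson \cite{MW94}. Usher \cite{Ush09} classified the nontrivial sums of Kodaira dimension zero along surfaces of positive genus. The minimal ones with $b_1=0$ are diffeomorphic to the K3 or the Enriques surface. This rules out new smooth manifolds, but leaves the possibility that the construction gives exotic symplectic forms on the old ones.

The algebraic counterpart of the sum is the smoothing of a normal crossings surface $V_0\cup_E V_1$. When the $V_i$ are rational and $E$ is an anticanonical elliptic curve, such a smoothing is a Tyurin degeneration of K3 surfaces. However, the symplectic construction accepts more input. One may use any symplectic forms on the summands, any area-preserving identification of the two tori, and any framing. A smoothing needs a holomorphic identification, and then the framing is forced. In this paper we show that the extra freedom produces nothing new.

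\subsection{Description of the Results}

It is convenient to describe a sum from inside the resulting manifold.

\begin{defn}
A \emph{neck} in a closed connected symplectic four-manifold $(Z,\omega)$ is a connected separating hypersurface $Y$ whose characteristics are the orbits of a free circle action, such that $F=Y/S^1$ has positive genus. The symplectic cut along $Y$ gives two closed symplectic manifolds $X_0,X_1$ containing $F$, which we call the \emph{summands}. We write $c:Z\to W:=X_0\cup_FX_1$ for the map collapsing the orbits. The neck is \emph{trivial} if some $X_i$ is an $S^2$-bundle with $F$ as a section.
\end{defn}

Every symplectic sum along a connected surface of positive genus contains a neck, for every choice of gluing. Our main result is the following.

\begin{mainthm}\label{thm:main}
Let $(Z,\omega)$ be a closed symplectic four-manifold with torsion first Chern class and $b_1(Z)=0$. If $Z$ contains a nontrivial neck, then $\omega$ is K\"ahler. Up to order, the summands and the resulting surface are given by Table \ref{tab:cases}.

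Moreover, $W$ is the central fiber of a semistable degeneration $\cX\to\Delta$. For small $t>0$ there are diffeomorphisms $\phi_t:\cX_t\to Z$ such that $\phi_t^*\omega$ tames the complex structure of $\cX_t$, and $\phi_t^{-1}\to c$ as $t\to0$.
\end{mainthm}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
$X_0$ & $X_1$ & $(Z,\omega)$\\ \hline
Rational & Rational & K\"ahler K3 surface\\ \hline
Rational & Elliptic ruled, possibly blown up & K\"ahler Enriques surface\\ \hline
\end{tabular}
\caption{The summands of a nontrivial neck and their sum.}\label{tab:cases}
\end{table}

We next determine which K\"ahler forms occur. The preimage in $Y$ of a loop in $F$ is called a rim torus. The classes of these tori span the \emph{rim lattice} $I\subset H^2(Z,\Z)/\mathrm{tors}$.

\begin{mainthm}\label{thm:existence}
Every K\"ahler Enriques surface contains a nontrivial neck. If $(Z,\omega)$ is a K\"ahler K3 surface, then the rim lattices of its nontrivial necks are exactly the primitive isotropic sublattices of rank $2$ which are orthogonal to $[\omega]$.
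\end{mainthm}

The orthogonal complement of a rational class of positive square in the K3 lattice always contains such a sublattice. Hence, among forms with torsion first Chern class, being K\"ahler is equivalent to being a nontrivial sum, both on the Enriques manifold and in rational classes on the K3 manifold. In the second case the decompositions are algebraic. Let $\overline{\mathcal F_{2d}}$ be the Baily--Borel compactification of the moduli space of K3 surfaces of degree $2d$.

\begin{maincor}\label{cor:BB}
Let $(Z,\omega)$ be a K\"ahler K3 surface such that $[\omega]$ is a primitive integral class of square $2d$. For every nontrivial neck, the degeneration in Theorem \ref{thm:main} can be chosen to carry a line bundle whose restriction to $\cX_t$ is ample of class $\phi_t^*[\omega]$. The rim lattices of nontrivial necks, up to symplectomorphisms of $Z$, are in bijection with the Type II boundary components of $\overline{\mathcal F_{2d}}$.
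\end{maincor}

For example, a quartic surface has nine classes of rim lattices, by Scattone's count \cite{Sca87}. We do not show that an arbitrary symplectic form has a neck, so Donaldson's question itself remains open. Sums along spheres and sums with $b_1>0$ are not treated.

\subsection{Relation to Previous Work}

The closest earlier result is Usher's \cite{Ush09}, which gives Table \ref{tab:cases} up to diffeomorphism. Theorem \ref{thm:main} adds the identification of the symplectic form. The summands were classified by Li and Mak \cite{LM16}, and we use their theorem. It makes each summand K\"ahler separately, but it does not control the induced parametrisation of $F$ or the framing. These matter: changing the gluing by a non-Hamiltonian symplectic isotopy of $F$ can change $[\omega]$. Lemmas \ref{lem:cutoff} and \ref{lem:transport} supply the missing control.

Ionel and Parker \cite{IP04} exhibited the sum as a fiber of a symplectic degeneration, and our local model is theirs. Complex structures on glued surfaces were constructed analytically by Doi \cite{Doi09} and by Koike and Uehara \cite{KU19}, without a prescribed symplectic form. Chakravarthy and Groman \cite{CG25} go in the opposite direction to us, from Type III degenerations to almost toric fibrations. The passage from taming forms to K\"ahler forms on K3 surfaces is known; see Li and Ning \cite{LN26}.

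On the algebraic side we rely on Friedman's smoothing theory and period map \cite{Fri83,Fri84}, as developed in \cite{KN94,AE23}. In Section \ref{sect:periods} we solve two relations in $\Pic(E)$, one from $d$-semistability and one from the polarization, on the universal cover of $\Pic^0(E)$. In Section \ref{sect:existence} we twist a nef class by a component of the central fiber and flop, a technique due to Shepherd-Barron \cite{SB83}. In degree 4, the relations and the flops were worked out explicitly by Jones \cite{Jon25}.

\section{Background Material}\label{sect:background}

A 2-form $\omega$ \emph{tames} $J$ if $\omega(v,Jv)>0$ for all $v\neq0$. It is \emph{compatible} with $J$ if it is also $J$-invariant. Taming is an open condition, it is convex in $\omega$, and it implies that $\omega$ is nondegenerate. We identify homology and cohomology on closed four-manifolds by Poincar\'e duality.

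\subsection{Necks and Symplectic Cuts}

We fix an explicit model for the symplectic cut of \cite{Ler95}.

\begin{construct}\label{con:model}
Let $Y$ be a neck. The restriction $\omega|_Y$ is the pullback of an area form $\sigma$ on $F$. Choose a connection form $\theta$ on $Y$. By the coisotropic neighbourhood theorem, $Y$ has a neighbourhood $Y\times(-\epsilon,\epsilon)$ on which $\omega=\sigma+d(r\theta)$, where $r$ is the second coordinate.

Let $N_0$ be the Hermitian line bundle on $F$ with unit circle bundle $Y$, and let $N_1$ be its dual. For nonzero $x\in N_0$ put $\hat x=x/|x|$. For nonzero $y\in N_1$ let $\hat y\in Y$ be the unit vector with $\hat yy>0$. The form
$$\Omega=\sigma+\tfrac12\,d\big(|x|^2\,\hat x^*\theta-|y|^2\,\hat y^*\theta\big)$$
is smooth on $N_0\oplus N_1$. Along $F$ it is the direct sum of $\sigma$ and the standard forms on the fibers. On the manifold with boundary $H=\{xy\in\R_{\geq0}\}\setminus F$, the maps $\hat x$ and $\hat y$ agree where both are defined. Together with $r=\frac12(|x|^2-|y|^2)$ they give a map $\phi:H\to Y\times\R$ satisfying
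\begin{equation}\label{eq:model}
\phi^*(\sigma+d(r\theta))=\Omega|_H .
\end{equation}
As $r+ixy=\frac12(|x|+i|y|)^2$, the pair $(\phi,xy)$ is a diffeomorphism from $H$ to $Y\times\big((\R\times\R_{\geq0})\setminus\{0\}\big)$.

The summand $(X_i,\omega_i)$ is obtained by using $\phi$ to glue a disc bundle in $N_i$ to one component of $Z\setminus Y$. We call this disc bundle the \emph{standard chart} of $X_i$, and we call the duality $N_0\otimes N_1\to\C$ the \emph{framing}. Read backwards, the construction is the symplectic sum. It applies to any two symplectic surfaces with the same genus and area and with opposite self-intersections.
\end{construct}

We set $\xi=(F,-F)\in H^2(X_0,\Z)\oplus H^2(X_1,\Z)$. An \emph{anticanonical pair} is a closed symplectic four-manifold $X$ together with a symplectic torus $F$ of class $c_1(X)$. The next lemma is essentially contained in \cite{Ush09}.

\begin{lemma}\label{lem:anticanonical}
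Under the hypotheses of Theorem \ref{thm:main}, both $(X_i,F)$ are anticanonical pairs. One $X_i$ is rational, and the other is rational or a blowup of an $S^2$-bundle over a torus.
\end{lemma}

\begin{proof}
Any $(A_0,A_1)\in\xi^\perp$ glues to a class $A$ on $Z$ with $c_1(Z)\cdot A=\sum_i(c_1(X_i)-F)\cdot A_i$; see \cite[Section 2]{IP04}. This number is zero. After possibly exchanging the summands, it follows that in real cohomology
$$c_1(X_0)=(1-\lambda)F,\qquad c_1(X_1)=(1+\lambda)F,\qquad\lambda\geq0.$$
A symplectic four-manifold with $c_1\cdot[\omega]>0$ is a blowup of $\PS^2$ or of an $S^2$-bundle \cite{Liu96}.

Suppose that $\lambda>0$. No class on $X_1$ has Chern number 1, so $X_1$ is minimal. It is not $\PS^2$, since $F$ would then be a line or a conic. So it is an $S^2$-bundle, and its fiber class $f$ satisfies $2=(1+\lambda)F\cdot f$. Thus $F\cdot f=1$, and by adjunction the base has the same genus as $F$. For a tame almost complex structure preserving $TF$, the surface $F$ is then a section of the ruling by holomorphic spheres \cite{McD90}. This contradicts nontriviality.

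Hence $\lambda=0$, the surface $F$ is a torus by adjunction, and both summands are rational or ruled. In the ruled case $F$ maps to the base with degree 2, so the base has genus at most 1. If neither summand is rational, then both maps $H^1(X_i,\R)\to H^1(F,\R)$ are isomorphisms and $b_1(W)=2$. This is impossible because $c$ is surjective on fundamental groups.
\end{proof}

\subsection{Smoothings of $d$-Semistable Surfaces}

Let $W=V_0\cup_EV_1$ be a union of two smooth compact complex surfaces along a smooth connected curve. It is \emph{$d$-semistable} if $N_{E/V_0}\otimes N_{E/V_1}\simeq\cO_E$. In that case it carries a locally free sheaf $\Omega^1_W(\log)$ which restricts to $\Omega^1_{V_i}(\log E)$ on $V_i$. Its dual is denoted by $T_W(\log)$.

\begin{theorem}\label{thm:smoothing}
Let $W$ be $d$-semistable with $H^2(W,T_W(\log))=0$.
\begin{enumerate}
\item \cite[Section 2]{KN94} There is a proper holomorphic map $\pi:\cX\to\Delta$ from a smooth threefold with $\pi^{-1}(0)=W$ and with all other fibers smooth.
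\item \cite{Fri83,Fri84,AE23} Suppose that both $V_i$ are rational and that $E$ is anticanonical on each. If $\cL$ is a line bundle on $W$ with $\cL^2>0$, then $\cX$ can be chosen so that $\cL$ extends to it.
\end{enumerate}
\end{theorem}

We recall the reason for (2). The logarithmic deformation space is smooth over $\Delta$, and $\cL$ extends over the zero locus of one function. The differential of this function on $H^1(T_W(\log))$ is cup product with $c_1(\cL)\in H^1(\Omega_W^1(\log))$. It is nonzero by Serre duality, because $c_1(\cL)^2\neq0$.

\subsection{K\"ahler Forms on K3 and Enriques Surfaces}

On a projective surface with $p_g=0$, a real class of positive square which is positive on all curves is K\"ahler \cite[Theorem 2.3.18]{Laz04}. On a K3 surface the same holds for $(1,1)$-classes in the positive cone \cite[Chapter VIII]{BHPV04}. We refer to both statements as Nakai's criterion. The following two lemmas are known (compare \cite{LN26}).

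\begin{lemma}\label{lem:tame}
Let $\omega$ be a closed form taming the complex structure $J$ of a K3 or Enriques surface. Then $\omega$ is K\"ahler. If $[\omega]$ has type $(1,1)$, then it is a K\"ahler class for $J$.
\end{lemma}

\begin{proof}
Choose a holomorphic 2-form $\eta$ such that $b=[\omega-\operatorname{Re}\eta]$ has type $(1,1)$. The form $\omega-\operatorname{Re}\eta$ also tames $J$. So $b$ has positive square and pairs positively with curves and with K\"ahler classes. By Nakai's criterion and Yau's theorem, $b$ contains a Ricci-flat K\"ahler form $\kappa$. The form $\kappa+\operatorname{Re}\eta$ is nonzero, parallel and self-dual, hence K\"ahler for some complex structure. It tames $J$ and is cohomologous to $\omega$, so Moser's theorem applies to the segment between them.
\end{proof}

On a K3 surface, the triple $(\kappa,\operatorname{Re}\eta,\operatorname{Im}\eta)$ with $\eta\neq0$ orients the positive 3-planes in $H^2$. This orientation depends only on the smooth manifold \cite{Don90}.

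\begin{lemma}\label{lem:torelli}
Let $(Z,\omega)$ and $(Z',\omega')$ be two K\"ahler K3 surfaces or two K\"ahler Enriques surfaces. Let $\varphi:H^2(Z',\Z)/\mathrm{tors}\to H^2(Z,\Z)/\mathrm{tors}$ be an isometry with $\varphi[\omega']=[\omega]$. In the K3 case assume that $\varphi$ preserves the orientation of positive 3-planes. Then $\varphi$ is induced by a symplectomorphism.
\end{lemma}

\begin{proof}
By the Torelli and surjectivity theorems \cite[Chapter VIII]{BHPV04}, marked K3 surfaces on which a fixed class $a$ is K\"ahler are parametrised by the period domain of $a^\perp$, less a locally finite union of hyperplanes. This space has two components, distinguished by the orientation. Along a path in one component we choose K\"ahler forms of class $a$ and apply Moser's theorem.

The moduli space of Enriques surfaces with a marking of $H^2/\mathrm{tors}$ respecting the positive cone is connected, by the Torelli theorem of Horikawa and Namikawa \cite{Nam85}. So $\varphi$ is induced by a diffeomorphism under which the two forms are cohomologous and deformation equivalent. As $b^+=1$ and $b_1=0$, such forms are isotopic \cite{McD98}.
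\end{proof}

\section{Complex Models for the Summands}\label{sect:models}

\subsection{Explicit Families}

We use three kinds of pairs $(V,E)$. Write $E_\tau=\C/(\Z+\tau\Z)$ for $\tau$ in the upper half plane $\mathbb H$, and let $o$ be its origin.

\begin{construct}\label{con:families}\leavevmode
\begin{enumerate}
\item[(a)] Let $(\tau,z)\in\mathbb H\times\C^n$ with $n\geq0$. Embed $E_\tau$ in $\PS^2$ by $|3o|$, and successively blow up the points $z_1,\dots,z_n$ on its strict transform $E$. Let $l,e_1,\dots,e_n$ be the usual basis of $H^2(V,\Z)$. A \emph{root} is a class $dl-\sum m_ie_i$ of square $-2$ which is orthogonal to $E$. We call the model \emph{general} if $\sum m_iz_i\notin\Z+\tau\Z$ for every root.
\item[(b)] Embed $E=E_\tau$ in $V=\PS^1\times\PS^1$ by $w\mapsto(\wp(w),\wp(w-\frac14))$. All of these models are general.
\item[(c)] Let $q:E\to B$ be an \'etale double cover of elliptic curves. Embed $E$ tautologically in $\PS(q_*\cO_E)$ or in $\PS(q_*\cO_E(o))$. These are the two smooth $S^2$-bundles over a torus. Blow up $n\geq0$ points of $E$ lying in distinct fibers. All of these models are general.
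\end{enumerate}
\end{construct}

In (a) and (b) the curve $E$ is anticanonical. In (c), the base change by $q$ turns $E$ into two disjoint sections whose sum is anticanonical. Also $h^0(K_V+E)=0$, since $H^1(\cO_V)\to H^1(\cO_E)$ is surjective. So $K_V+E$ is the pullback of a line bundle of order 2 on $B$.

A general model has no $(-2)$-curves. In (a) such a curve would be a root with trivial restriction to $E$, and in (c) it would lie in a fiber. The non-general parameters in (a) form a countable union of hypersurfaces, none of which contains a slice $\{\tau\}\times\C^n$. Therefore the general parameters form a path-connected set which meets every slice.

\begin{lemma}\label{lem:cone}
Let $(V,E)$ be a general model and let $a\in H^2(V,\R)$ have positive square. Suppose that $a$ is positive on $E$, on every $(-1)$-curve, and on $l$ in case (a) or on a fiber in cases (b) and (c). Then $a$ is a K\"ahler class.
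\end{lemma}

\begin{proof}
The class $a$ lies in the positive cone, so it is positive on curves of nonnegative square. An irreducible curve $C\neq E$ with $C^2<0$ has $K_V\cdot C\leq0$. By adjunction it is a $(-1)$- or $(-2)$-curve. Nakai's criterion now applies.
\end{proof}

\begin{prop}\label{prop:kahler pair}
Every anticanonical pair $(X,\omega,F)$ is symplectomorphic to a general model with a K\"ahler form.
\end{prop}

\begin{proof}
As in Lemma \ref{lem:anticanonical}, $X$ is a symplectic blowup of $\PS^2$ or of an $S^2$-bundle over a surface of genus at most 1. Hence there is an orientation-preserving diffeomorphism to a general model $V$ which preserves $c_1$, and which takes $[\omega]$ to a class $a$ that is positive on $l$ or on a fiber. It takes $[F]$ to $[E]$. The class of a smoothly embedded sphere of square $-1$ and Chern number $1$ has a symplectic representative \cite{LL01}. So $a$ is positive on the $(-1)$-curves, and by Lemma \ref{lem:cone} it contains a K\"ahler form $\kappa$.

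The main theorem of \cite{LM16} states that if two anticanonical pairs are related by a diffeomorphism matching the classes of the forms and of the divisors, then they become symplectomorphic after an isotopy of one divisor through symplectic surfaces. Such an isotopy is induced by an ambient Hamiltonian isotopy. Thus $(X,\omega,F)\simeq(V,\kappa,E)$.
\end{proof}

\subsection{Moving the Complex Structure}

We now show that the complex structure can be varied while $\omega$ and every point of $F$ are held fixed. The first lemma is a variant, for taming forms, of the extension of K\"ahler forms from a submanifold \cite{CGZ13}. Its point is that we control the primitive $\beta$ along $E$, and not only $d\beta$.

\begin{lemma}\label{lem:cutoff}
Let $E$ be a smooth curve on a compact complex surface $(V,J)$. Let $\omega$ be a closed 2-form whose class is K\"ahler and whose restriction to $E$ is positive. Then there is a 1-form $\beta$, vanishing at every point of $E$, such that $\omega+d\beta$ tames $J$ and is compatible with $J$ at the points of $E$.
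\end{lemma}

\begin{proof}
A section of $\Lambda^2T^*V|_E$ which is zero on $TE$ can be written as $\sum df_j\wedge\gamma_j$ with $f_j|_E=0$. It is then the value of $d(\sum f_j\gamma_j)$ along $E$. So there is a 1-form $\gamma$, vanishing at the points of $E$, such that $\omega+d\gamma$ is compatible with $J$ at those points. This form tames $J$ on a compact neighbourhood $U$ of $E$.

Write $\omega+d\gamma=\kappa+d\alpha$ with $\kappa$ K\"ahler. Choose $m>0$ such that $\kappa(v,Jv)\geq2m|v|^2$ on $V$, and such that the same bound holds for $\kappa+d\alpha$ on $U$.

Let $s$ be the canonical section of $\cO(E)$. Choose a Hermitian metric on this bundle and set $\rho=\log|s|^2$ and $d^c\rho=-d\rho\circ J$. The form $dd^c\rho$ extends smoothly over $E$. Put $Q(v)=(d\rho(v)^2+d\rho(Jv)^2)^{1/2}$. There are constants $A$ and $B$ such that, away from $E$,
$$(d\rho\wedge d^c\rho)(v,Jv)=Q(v)^2,\quad |(d\rho\wedge\alpha)(v,Jv)|\leq A\,Q(v)|v|,\quad |dd^c\rho(v,Jv)|\leq B|v|^2.$$
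Take $T$ so large that $\{\rho\leq-T\}\subset U$. Choose $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2T]$ and to $0$ on $[-T,\infty)$, with $|\chi'|\leq2/T$. Define
$$u(x)=\frac{A^2}{4m}\int_{-\infty}^x(\chi')^2,\qquad \beta=\gamma+(\chi(\rho)-1)\alpha+u(\rho)\,d^c\rho .$$
Then $0\leq u\leq A^2/(mT)$, and $\beta=\gamma$ near $E$. Away from $E$ we have
$$\omega+d\beta=(\kappa+\chi\,d\alpha)+\chi'\,d\rho\wedge\alpha+u'\,d\rho\wedge d^c\rho+u\,dd^c\rho .$$
On $(v,Jv)$ the first term is at least $2m|v|^2$, by convexity. Moreover $A|\chi'|Q|v|\leq m|v|^2+u'Q^2$. Hence
$$(\omega+d\beta)(v,Jv)\geq\Big(m-\frac{A^2B}{mT}\Big)|v|^2,$$
which is positive for large $T$.
\end{proof}

\begin{defn}
An integrable complex structure $J$ is \emph{adapted} to $(X,\omega,F)$ if $F$ is a complex curve, $\omega$ tames $J$, and $\omega$ is compatible with $J$ at the points of $F$.
\end{defn}

\begin{lemma}\label{lem:transport}
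Let $J^s$, $s\in[0,1]$, be a path of integrable complex structures on $(X,\omega)$. Suppose that $F$ is a complex curve and $[\omega]$ is a K\"ahler class for each of them, and that $\omega$ tames $J^0$. Then there is an isotopy $g_s$ from the identity, fixing $F$ pointwise, such that $g_1^*J^1$ is adapted to $(X,\omega,F)$.
\end{lemma}

\begin{proof}
All the $J^s$ orient $F$ in the same way. So Lemma \ref{lem:cutoff} gives a form $\beta^s$ for each $s>0$, and we take $\beta^0=0$. The form $\omega+d\beta^s$ also tames the nearby structures on the path. Using a partition of unity on $[0,1]$ we obtain a smooth family $\beta_s$ of 1-forms vanishing at the points of $F$, with $\beta_0=0$ and $\beta_1=\beta^1$, such that $\omega+d\beta_s$ tames $J^s$. The Moser vector field of this family is dual to $-\dot\beta_s$, so it vanishes on $F$. Its flow satisfies $g_s^*(\omega+d\beta_s)=\omega$, as required.
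\end{proof}

\section{Period Relations}\label{sect:periods}

In Sections \ref{sect:periods} and \ref{sect:smoothing} we let $Y\subset(Z,\omega)$ be any neck whose summands are anticanonical pairs, with $X_0$ rational. We assume nothing about $c_1(Z)$. If both summands are rational, we order them so that $F^2\leq0$ on $X_0$. By Proposition \ref{prop:kahler pair} we fix a complex structure $J_1$, compatible with $\omega_1$, which makes $(X_1,F)$ a general model. Let $j$ be its restriction to $F$ and put $E=(F,j)$.

Let $\mathcal M$ be a holomorphic line bundle on $E$ with a homotopy class of smooth nowhere vanishing sections $e$. Define
$$\delta(\mathcal M)=[\bar\partial e/e]\in H^{0,1}(E).$$
Homotopic sections differ by the exponential of a function, so $\delta$ is well defined. It vanishes exactly when the homotopy class contains a holomorphic section. It varies continuously in families, and it lifts $[\mathcal M]$ to the universal cover $H^{0,1}(E)$ of $\Pic^0(E)$.

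Suppose that $J_0$ is a complex structure on $X_0$ restricting to $j$, with $(X_0,J_0)$ rational. The holomorphic normal bundles of $E$ are identified with $N_0$ and $N_1$, canonically up to homotopy. So the framing defines
$$\delta_\xi(J_0)=\delta(N_{E/X_0}\otimes N_{E/X_1}).$$
Suppose also that $X_1$ is rational, and let $h\in H^2(W,\Z)$ restrict to $(h_0,h_1)$. Each $h_i$ is the class of a unique holomorphic line bundle $\cL_i$. As $H^1(X_i,\Z)=0$, the topological line bundle on $W$ of class $h$ identifies their restrictions to $E$, up to homotopy. This defines
$$\delta_h(J_0)=\delta(\cL_0|_E\otimes\cL_1^{-1}|_E).$$
These quantities lift the periods of $\xi$ and $h$ in the sense of \cite{Fri84}. If $\delta_\xi=0$, then $W$ is $d$-semistable and the holomorphic trivialisation is homotopic to the framing. If $\delta_h=0$, then $h$ is the class of a holomorphic line bundle on $W$.

\begin{prop}\label{prop:relations}
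There is a complex structure $J_0$ adapted to $(X_0,\omega_0,F)$ which restricts to $j$, makes $(X_0,F)$ a general model, and satisfies $\delta_\xi(J_0)=0$. If $X_1$ is rational and $h\in H^2(W,\Z)$ has $h_0\in[\omega_0]+\R F$, then we may also arrange that $\delta_h(J_0)=0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:kahler pair}, $(X_0,\omega_0,F)$ is a general K\"ahler member of family (a) or (b). The base of this family is contractible. We may therefore trivialise it smoothly as a family of pairs, using the linear identifications $E_\tau\simeq\R^2/\Z^2$ on the curves. This gives complex structures $J_{\tau,z}$ on $X_0$, one of which is compatible with $\omega_0$; in case (b) there is no $z$. As in the proof of Proposition \ref{prop:kahler pair}, the class $[\omega_0]$ is K\"ahler for all general parameters.

Since $\mathbb H$ is the Teichm\"uller space of the torus, there is a $\tau$ and a biholomorphism $E\to E_\tau$ which is isotopic to the identity of $F$. Extend the isotopy to $X_0$, and let $g$ be its endpoint. For $v\in\C$, extend the constant vector field $v$ on $E_\tau$ to $X_0$, depending $\R$-linearly on $v$, and let $g_v$ be its time-one flow. The structures
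$$J(z,v)=g^*g_v^*J_{\tau,z}$$
all restrict to $j$. We identify $E$ with $E_\tau$, and $H^{0,1}(E)$ with the universal cover $\C$ of $\Pic^0(E)\simeq E_\tau$.

In case (a), the line bundle of class $b=dl-\sum m_ie_i$ for $J(z,v)$ restricts to a divisor on $E$ whose sum in the group law is
$$\ell_{z,v}(b)=-\sum m_iz_i-(b\cdot F)\,v .$$
The map $(z,v)\mapsto\ell_{z,v}$ is a linear isomorphism onto $\operatorname{Hom}(H^2(X_0,\Z),\C)$. In case (b) the same description holds up to a constant, with $\ell_v(b)=-(b\cdot F)v$. By uniqueness of lifts to the universal cover,
\begin{equation}\label{eq:affine}
\delta_\xi(J(z,v))=\ell_{z,v}(F)+\text{const},\qquad \delta_h(J(z,v))=\ell_{z,v}(h_0)+\text{const}.
\end{equation}

If $F^2>0$ on $X_0$, then $X_1$ is not rational and only $\delta_\xi$ is in question. We choose any general $z$ and solve for $v$.

If $F^2\leq0$, we are in case (a). The classes $F$ and $[\omega_0]$ span a plane $P$ of signature $(1,1)$, and $F,h_0$ is a basis of $P$. By \eqref{eq:affine}, our relations can be imposed by prescribing $\ell_{z,v}$ on $P$. A vector of $P$ which is orthogonal to $F$ has nonnegative square, so $P$ contains no root. Thus every root is a nonconstant affine function on the space of extensions of the prescribed functional. A very general extension takes no root into $\Z+\tau\Z$, which means that $(\tau,z)$ is general.

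In both cases we have a solution $J(z,v)$ with general parameters. It is joined to a structure compatible with $\omega_0$ by a path as in Lemma \ref{lem:transport}: first move through general parameters, then pull back by the isotopies. That lemma gives an adapted structure $J_0$, obtained from $J(z,v)$ by an isotopy which fixes $F$ pointwise. Along this last isotopy the restricted line bundles on $E$ are constant up to isomorphism. So their continuous lifts $\delta_\xi$ and $\delta_h$ remain zero.
\end{proof}

\section{Comparing the Sum with the Smoothing}\label{sect:smoothing}

Take $J_0$ as in Proposition \ref{prop:relations} and write $V_i=(X_i,J_i)$. Then $W=V_0\cup_EV_1$ is $d$-semistable.

\begin{lemma}\label{lem:smoothable}
We have $H^2(W,T_W(\log))=0$. In any smoothing as in Theorem \ref{thm:smoothing}, the fibers near $W$ are K3 surfaces if $V_1$ is rational, and Enriques surfaces otherwise.
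\end{lemma}

\begin{proof}
By Serre duality we must show that $\Omega^1_W(\log)\otimes\omega_W$ has no sections. On $V_0$ this sheaf is $\Omega^1_{V_0}(\log E)$. It has no sections, by the residue sequence and the fact that $[E]\neq0$. A section on $W$ therefore vanishes along $E$. Its restriction to $V_1$ then lies in $H^0(\Omega^1_{V_1}(K_{V_1}+E))$. This group is zero when $V_1$ is rational. In case (c) it is the space of sections of a line bundle of order 2 on $B$, and is again zero.

The bundle $\omega_W^{\otimes2}$ is trivial on both components, and so it is trivial because $E$ is compact and connected. Hence $2c_1(\cX_t)=0$. The Mayer--Vietoris sequence gives $H^1(\cO_W)=0$, so $H^1(\cO_{\cX_t})=0$ for small $t$. Thus $\cX_t$ is a K3 or Enriques surface. The two cases are separated by $\chi(\cO_{\cX_t})=1+\chi(\cO_{V_1})$.
\end{proof}

\begin{prop}\label{prop:comparison}
Let $\pi:\cX\to\Delta$ be such a smoothing. For small $t>0$ there are diffeomorphisms $\phi_t:\cX_t\to Z$ such that $\phi_t^*\omega$ tames the complex structure of $\cX_t$. After adjusting the identifications $X_i\simeq V_i$ by isotopies which fix $F$ pointwise, $\phi_t^{-1}\to c$ as $t\to0$.
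\end{prop}

\begin{proof}
We first match the linear data along $F$. As $J_i$ is adapted, it preserves the symplectic normal bundle $N_i\subset TX_i|_F$. There is a symplectic automorphism $A_i$ of $N_i$, connected to the identity, which carries the complex structure of Construction \ref{con:model} to $J_i$. The Hessian $b$ of $\pi$ is a holomorphic trivialisation of $N_{E/V_0}\otimes N_{E/V_1}$. Such a trivialisation is unique up to a constant. So $\delta_\xi=0$ gives
$$b(A_0x,A_1y)=ke^{i\vartheta}xy$$
for real functions $k>0$ and $\vartheta$ on $F$. Replacing $A_0$ by $A_0e^{-i\vartheta}$, we may take $\vartheta=0$.

A path from the identity to $A_i$ is generated by fiberwise quadratic Hamiltonians on $N_i$. Cutting these off in the standard chart gives a symplectomorphism of $X_i$ which fixes $F$ pointwise and has derivative $\mathrm{id}\oplus A_i$ along $F$. We pull back $J_i$ by it. Now $J_i$ is the standard complex structure on $N_i$, and $b=kxy$.

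Next we choose coordinates on $\cX$. Let $p$ be a smooth retraction of a neighbourhood of $F$ onto $F$, with $\ker dp=N_0\oplus N_1$ along $F$. Extend the canonical isomorphisms over $F$ to isomorphisms of smooth complex line bundles
$$\cO(V_1)\simeq p^*N_0,\qquad \cO(V_0)\simeq p^*N_1 .$$
Rescaling the second, we may assume that the trivialisation of $\cO(V_0+V_1)$ given by $\pi$ corresponds to $p^*b$. The canonical sections of these two bundles then define a diffeomorphism $\Psi=(x,y)$ between neighbourhoods of $F$ in $\cX$ and in $N_0\oplus N_1$. It satisfies $\pi=kxy$, it takes $V_i$ into $N_i$, and its derivative along $F$ is the identity of $TF\oplus N_0\oplus N_1$. In particular this derivative is complex linear. So $\Psi^*\Omega$ tames the complex structure of $\cX$ on a neighbourhood $U$ of $F$.

The restriction of $\Psi$ to $V_i$ agrees with the standard chart to first order along $F$. Cutting off the discrepancy at a small radius gives a diffeomorphism of $X_i$ which is as $C^1$-close to the identity as we wish. After composing the identification $X_i\simeq V_i$ with it, the two charts agree near $F$ and $\omega_i$ still tames the complex structure. We shrink $U$ so that they agree on $U\cap V_i$.

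Let $M=\pi^{-1}[0,t_0)\setminus F$. The chart $\Psi$ takes $M\cap U$ into $H$, and $(\phi,\pi)$ are coordinates there. Choose $\eta>0$ and $t_0$ so small that the whole region $\{|r|\leq3\eta,\ 0\leq kxy<t_0\}$ of $H$ lies in $\Psi(U)$. We regard this region as a subset of $M$. As $\pi$ is a submersion on $M$, we can lift $\partial_t$ to a vector field on $M$ which preserves $\phi$ where $|r|\leq2\eta$. The complement $M'$ of $\{|r|<\eta\}$ in $M$ is proper over $[0,t_0)$, and the flow trivialises it.

For $t>0$ we define $\phi_t$ on $M'\cap\cX_t$ by flowing back to $W\setminus F=Z\setminus Y$. Where $|r|\leq2\eta$ we set $\phi_t=\phi$. The definitions agree on the overlap and give a diffeomorphism $\cX_t\to Z$, whose inverse tends to $c$.

Where $|r|\leq2\eta$, equation \eqref{eq:model} shows that $\phi_t^*\omega$ is the restriction of $\Psi^*\Omega$ to the complex submanifold $\cX_t$. So it is taming there. On the compact sets $M'\cap\cX_t$, the forms $\phi_t^*\omega$ and the complex structures vary continuously up to $t=0$. At $t=0$ the forms are the taming forms $\omega_i$. So $\phi_t^*\omega$ is taming on these sets too, once $t$ is small.
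\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:anticanonical} we are in the situation of Section \ref{sect:periods}. Proposition \ref{prop:relations} makes $W$ a $d$-semistable surface. By Lemma \ref{lem:smoothable} and Theorem \ref{thm:smoothing} it smooths to the surface given in Table \ref{tab:cases}. Proposition \ref{prop:comparison} provides the maps $\phi_t$, and Lemma \ref{lem:tame} shows that $\omega$ is K\"ahler.
\end{proof}

The same proof shows that \emph{any} sum of two anticanonical pairs, one of them rational, is a K\"ahler K3 or Enriques surface. We use this in the next section.

\section{The Existence of Necks}\label{sect:existence}

We first recall how the lattice of $Z$ is obtained from those of the summands. In the K3 case this is due to Friedman \cite{Fri84}.

\begin{lemma}\label{lem:lattice}
Let $Y$ be a neck as in Theorem \ref{thm:main}. Its rim lattice $I$ is primitive, isotropic and of rank $2$ in the K3 case, and is zero in the Enriques case. It is orthogonal to $[\omega]$. There is an isometry $\xi^\perp/\Z\xi\simeq I^\perp/I$ which takes $([\omega_0],[\omega_1])$ to the class of $[\omega]$.
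\end{lemma}

\begin{proof}
Mayer--Vietoris gives an exact sequence
$$H^1(X_1,\Z)\to H^1(F,\Z)\to H^2(W,\Z)\to\xi^\perp\to0,$$
and $I$ is the image of $H^1(F,\Z)$ under $c^*$. The map $c^*$ preserves intersection numbers. So $I$ is isotropic and is orthogonal to the image of $c^*$. The class $[\omega]$ is the pullback of the real class on $W$ defined by $\omega_0$ and $\omega_1$. In the Enriques case the first map above has finite cokernel, so $I=0$.

As $c_1(X_0)^2+c_1(X_1)^2=0$, some summand has an exceptional class. This class meets $F$ once, so $\xi$ is primitive. In the K3 case the groups $H_1(X_i\setminus F,\Z)$ are generated by the meridian, and one of them is zero. Every loop $\gamma$ in $F$ therefore has a lift to $Y$ which bounds on both sides. The resulting cycle meets the rim torus over a loop $\gamma'$ in $\gamma\cdot\gamma'$ points, up to sign. Hence $I$ is primitive of rank 2.

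In both cases $c^*$ induces a map $\xi^\perp\to I^\perp/I$ which preserves the forms. The lattices $\xi^\perp/\Z\xi$ and $I^\perp/I$ are unimodular and have the same rank, namely 18 or 10. So this map is surjective with kernel $\Z\xi$.
\end{proof}

\begin{prop}\label{prop:summands}
Let $\Lambda$ be the even unimodular lattice of signature $(1,17)$ or $(1,9)$, and let $a\in\Lambda\otimes\R$ have positive square. Then there are anticanonical pairs $(X_i,\omega_i,F_i)$, with $F_0$ and $F_1$ of equal area and opposite self-intersection, and an isometry $\Lambda\simeq\xi^\perp/\Z\xi$ which takes $a$ to $([\omega_0],[\omega_1])$. Both pairs are rational in the first case, and exactly one is rational in the second.
\end{prop}

\begin{proof}
Let $(V_0,E_0)$ be a general model of type (a) with $n=9$, and put $\rho_0=30l-\sum_{i=1}^9(10-i)e_i$. In the first case let $(V_1,E_1)$ be a second copy, with classes $e=e_9$ and $\rho_1=\rho_0$. In the second case let $V_1=\PS(q_*\cO_E(o))$, with fiber $f$ and a section $s$ of square 1. Then $E_1=2s-f$, and we put $e=f-s$ and $\rho_1=45s$. In both cases $e^2=-1$ and $e\cdot E_1=1$.

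The vector $\xi=(E_0,-E_1)$ is primitive, isotropic and characteristic. So we may identify $\Lambda$ with $\xi^\perp/\Z\xi$. Let $R\subset\Lambda$ consist of $(e_9,e)$, together with the classes $l-e_1-e_2-e_3$ and $e_i-e_{i+1}$ on each rational component. These vectors have square $-2$; they are Vinberg's simple roots \cite{Vin75}. The vector $\rho=(\rho_0,\rho_1)\in\xi^\perp$ has positive square and is positive on $R$.

Changing the identification by a sign, we may assume that $a\cdot\rho>0$. The group generated by the reflections in $R$ acts properly on the positive cone. So we may also assume that $a\cdot\rho$ is minimal in the orbit of $a$. Reflection in $r\in R$ changes this number by $(a\cdot r)(r\cdot\rho)$, and hence $a$ is nonnegative on $R$. Choose the lift $(a_0,a_1)$ of $a$ with $a_0\cdot e_9=0$. Then $a_1\cdot e\geq0$.

We claim that both $a_i$ are nef. On a rational component, our inequalities express $a_i$ as a nonnegative combination of the nef classes
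$$l,\qquad l-e_1,\qquad 2l-e_1-e_2,\qquad 3l-e_1-\dots-e_k\quad(3\leq k\leq9).$$
On the ruled component we have $a_1\cdot E_1=a_0\cdot E_0\geq0$ and $a_1\cdot f=a_1\cdot E_1+2a_1\cdot e\geq0$. So $a_1$ is a nonnegative combination of the nef classes $f$ and $E_1$.

As $a^2>0$, there is an index $i$ with $a_i^2>0$. Let $i'$ be the other index. By the Hodge index theorem, $A:=a_i\cdot E_i=a_{i'}\cdot E_{i'}$ is positive. The curves orthogonal to $a_i$ span a negative definite lattice. As the model is general, they are disjoint $(-1)$-curves $C_1,\dots,C_m$.

We flop these curves. That is, we contract them on $V_i$, and we blow up $m$ very general points of $E_{i'}$ on $V_{i'}$, obtaining exceptional curves $C_k'$. Sending $C_k$ to $-C_k'$ gives an isometry of the total lattices which takes $\xi$ to the new $\xi$. Keeping the same notation for the new pairs, consider the lift of $a$ given by
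$$a_i-tE_i,\qquad a_{i'}+tE_{i'}$$
for small $t>0$. The class $a_i$ is now K\"ahler by Nakai's criterion, so the first class is K\"ahler. The second is positive on every $(-1)$-curve, and on $l$ or a fiber. Its degree on $E_{i'}$ is $A+O(t)$, and its square is at least $2At+O(t^2)$. So it is K\"ahler by Lemma \ref{lem:cone}. K\"ahler forms in these two classes give the required pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The conditions on $I$ are necessary by Lemma \ref{lem:lattice}. Conversely, let $I$ satisfy them in the K3 case, and put $I=0$ in the Enriques case. Apply Proposition \ref{prop:summands} to the class of $[\omega]$ in $(I^\perp/I)\otimes\R$, and let $(Z',\omega')$ be a sum of the resulting pairs. Its neck $Y'$ is nontrivial. By Section \ref{sect:smoothing}, $Z'$ is a K\"ahler surface of the same type as $Z$. If $I'$ is the rim lattice of $Y'$, then Lemma \ref{lem:lattice} gives an isometry $I'^\perp/I'\simeq I^\perp/I$ matching the two symplectic classes. In the Enriques case, Lemma \ref{lem:torelli} completes the proof.

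In the K3 case we can write $H^2(Z,\Z)=U^{\oplus2}\oplus(I^\perp/I)$, where $U$ is the hyperbolic plane and $I$ is spanned by one isotropic vector from each copy. The same holds for $Z'$. So our isometry lifts to an isometry $\varphi:H^2(Z',\Z)\to H^2(Z,\Z)$ with $\varphi(I')=I$. Composing with $-1$ on one copy of $U$ if necessary, we may assume that $\varphi$ preserves the orientation of positive 3-planes. Then
$$\varphi^{-1}[\omega]-[\omega']\in I'\otimes\R.$$

It remains to remove this difference. Let $\alpha$ be a closed 1-form on the torus $Y'/S^1$. Let $\chi(r)$ increase from 0 to 1 on a compact subinterval of $(0,\epsilon)$, and put
$$\omega'_\alpha=\omega'+d\chi\wedge\alpha .$$
We have $dr\wedge\alpha\wedge\omega'=dr\wedge\alpha\wedge(\sigma+r\,d\theta)=0$, because $\alpha$, $\sigma$ and $d\theta$ are pulled back from a surface. So $(\omega'_\alpha)^2=(\omega')^2$, and $\omega'_\alpha$ is symplectic for every $\alpha$. The hypersurface $Y'$ is still a neck. Its summands change by a symplectic deformation, so they remain rational anticanonical pairs. Hence $\omega'_\alpha$ is K\"ahler. The classes $[d\chi\wedge\alpha]$ fill $I'\otimes\R$, so we can choose $\alpha$ with $\varphi[\omega'_\alpha]=[\omega]$. By Lemma \ref{lem:torelli}, $\varphi$ is induced by a symplectomorphism. This carries $Y'$ to a neck in $Z$ with rim lattice $I$.
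\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BB}]
Let $Y$ be a nontrivial neck. The proof of Lemma \ref{lem:lattice} shows that $c^*$ maps $H^2(W,\Z)$ onto $I^\perp$. So $[\omega]=c^*h$ for an integral class $h$, and $(h_0,h_1)\in([\omega_0],[\omega_1])+\R\xi$. By Proposition \ref{prop:relations} we may assume that $\delta_\xi=\delta_h=0$. Then $h$ is the class of a line bundle on $W$ of square $2d$. By Theorem \ref{thm:smoothing}(2) this line bundle extends to a smoothing $\cX$, to which we apply Proposition \ref{prop:comparison}. The maps $\phi_t^{-1}$ and $c$ are homotopic in $\cX$, so the restriction to $\cX_t$ has class $\phi_t^*[\omega]$. It is ample by Lemma \ref{lem:tame}.

Let $\Gamma$ be the group of isometries of $H^2(Z,\Z)$ which fix $[\omega]$ and preserve the orientation of positive 3-planes. By Lemma \ref{lem:torelli} and \cite{Don90}, $\Gamma$ is the image of the symplectomorphism group. The Type II boundary components of $\overline{\mathcal F_{2d}}$ correspond to the $\Gamma$-orbits of primitive isotropic sublattices of rank 2 in $[\omega]^\perp$ \cite{Sca87}. By Theorem \ref{thm:existence}, these sublattices are exactly the rim lattices of nontrivial necks.
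\end{proof}

\end{document}
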